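\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\leftline{}
\vskip 2cm
\centerline{\LARGE \bf Large $D$ horizons and the universality}
\vskip 0.3cm
\centerline{\LARGE \bf of the 2D string black hole}
\vskip 2cm
\centerline{\bf Abstract} \vskip 0.2cm \noindent
Emparan, Grumiller and Tanabe conjectured that every neutral, non-extremal black hole with finite horizon length scales reduces near its horizon, as $D\to\infty$, to the two-dimensional black hole of string theory. We prove this for analytic spacetimes with a bifurcate Killing horizon, where non-extremal means that the temperature grows like $D$ in units of the horizon scale. Rotation and a cosmological constant are allowed, and no spatial symmetry or $1/D$ ansatz is assumed. The redshift and the dilaton converge at the optimal rate $1/D$. The proof rests on an estimate for the full Einstein equations whose constants do not depend on the dimension. It extends universality to horizons that vary over any length much larger than $r_0/D$, with $r_0$ the horizon radius, and this threshold is sharp. We also obtain the soap-film equation with an error bound, and a pointwise lower bound on the curvature of the horizon in terms of its temperature.
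\end{titlepage}

\paragraph{I.} In a large number $D$ of dimensions, the field of a black hole of radius $r_0$ is confined to a layer of thickness $r_0/D$ \cite{EST}. Within this layer the Schwarzschild--Tangherlini solution becomes the two-dimensional (2D) string black hole of \cite{MSW,EFR,Witten}, as one can see by reducing on the sphere \cite{Soda,GKV}. Emparan, Grumiller and Tanabe \cite{EGT} found the same geometry, up to a boost, in Myers--Perry and Anti-de~Sitter (AdS) black holes. They conjectured that it appears for all neutral non-extremal black holes whose horizon length scales stay finite as $D\to\infty$.

The strongest evidence obtained since then comes from the large $D$ effective theories, reviewed in \cite{EH}. Refs.~\cite{ESSTT,ST} solve the radial Einstein equations for static and stationary metrics that contain a large sphere, and find a 2D black hole modulated along the horizon. The membrane paradigm \cite{BDMMS,DDMMS,MT} starts from a patchwork of boosted Schwarzschild horizons and corrects it to all orders in $1/D$. These constructions describe horizons that vary over lengths $r_0$ or $r_0/\sqrt D$, and they are formal. The scaling of the bulk fields with $D$ is an input, modelled on configurations with a large rotation group, and the remainder is not estimated. So they show that the 2D black hole is a consistent starting point, but not that a given solution must approach it. At fixed $D$, on the other hand, the data on a non-degenerate Killing horizon are known to determine the Taylor expansion of the metric \cite{Moncrief,KP,MSP}. These results give no control that is uniform in $D$.

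In this article we prove the conjecture for analytic stationary black holes. It follows from an estimate in which $D$ does not appear at all. Let $R_\cB$ be the scalar curvature of a section of the horizon, $\Lambda$ the cosmological constant, and
\beq\label{lambda}
4\lambda^2=R_\cB-2\Lambda\,.
\eeq
We show that if $\lambda^2>0$ and the horizon varies over a length $a$, in a sense made precise below, then at proper distance $\rho$ from the horizon the geometry is the 2D black hole with parameter $\lambda$, up to errors of order $\rho/a$. The role of large $D$ is to make $\lambda a$ large, and we show that non-extremality forces this to happen at every point of the horizon.

\paragraph{II.} Take a real-analytic solution of ${\rm Ric}=\mu g$, where $\mu=2\Lambda/m$ and $m=D-2$. Assume that it has a bifurcate Killing horizon with generator $\xi$, surface gravity $\kappa>0$ and bifurcation surface $\cB$. This is the usual setting for stationary non-extremal black holes \cite{HIW}, and for static vacuum solutions analyticity at the horizon is automatic \cite{Chrusciel}. We label a point outside the horizon by the foot $y\in\cB$, the length $\rho$ and the boost angle $\tau$ of the normal geodesic that reaches it. Then $\xi=\kappa\,\p_\tau$ and
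\beq\label{metric}
ds^2=d\rho^2-N^2\lp d\tau+A_i\,dy^i\rp^2+h_{ij}\,dy^idy^j\,,\qquad i,j=1,\dots,m\,.
\eeq
Boost invariance and regularity at $\cB$ make $N/\rho$, $A$ and $h$ analytic functions of $(\rho^2,y)$, with $N/\rho\to1$ as $\rho\to0$. A subscript $0$ will denote values at $\rho=0$. Thus $h_0$ is the metric of $\cB$, and $A_0$ is the connection on its normal bundle, which carries the rotation. The dilaton is defined by the area element, $e^{-2\Phi}=(\det h/\det h_0)^{1/2}$.

With a prime for $\p_\rho$, let
\begin{gather}
k_{ij}=\tfrac12h_{ij}'\,,\qquad E_i=A_i'\,,\qquad f_{ij}=\p_iA_j-\p_jA_i\,,\qquad \psi=\ln N\,,\notag\\
u=\psi'\,,\qquad H=h^{ij}k_{ij}=-2\Phi'\,,\qquad K=H+u\,.
\end{gather}
Here $K$ is the mean curvature of the surfaces of constant $\rho$. Kaluza--Klein reduction along $\tau$, followed by the Gauss--Codazzi decomposition in $\rho$, gives the exact equations
\begin{align}
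k_{ij}'+Kk_{ij}&=R_{ij}-\mu h_{ij}+2k_{il}k^l{}_j-\nabla_i\p_j\psi-\p_i\psi\,\p_j\psi
+\tfrac12N^2\lp E_iE_j+f_{il}f_j{}^l\rp ,\label{e1}\\
E_i'+(K+2u)E_i&=2k_i{}^jE_j-\nabla^jf_{ji}-3f_{ji}\nabla^j\psi\,,\label{e2}\\
K'+u^2&=-k_{ij}k^{ij}+\tfrac12N^2E_iE^i-\mu\,,\label{e3}\\
u'+Ku&=-\nabla^2\psi-(\nabla\psi)^2-\tfrac14N^2\lp 2E_iE^i+f_{ij}f^{ij}\rp-\mu\,,\label{e4}
\end{align}
and the constraints
\beq\label{constr}
\nabla_jk^j{}_i=\p_iK+u\,\p_i\psi-k_i{}^j\p_j\psi-\tfrac12N^2f_{ij}E^j\,,\qquad
\nabla^iE_i=-3E^i\p_i\psi\,.
\eeq
The connection $\nabla$, its Christoffel symbols $\Gamma$ and the Ricci tensor $R_{ij}$ are those of $h$. The trace of \eqref{e1} at $\rho=0$ gives
\beq\label{Hprime}
H'|_{\rho=0}=2\lambda^2\,,
\eeq
where $\lambda^2(y)$ is defined in \eqref{lambda}.

If the right-hand sides of \eqref{e3} and \eqref{e4} were absent, the regular solution obeying \eqref{Hprime} would be, with $x=\lambda\rho$,
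\beq\label{cigar}
\bar N=\frac{\tanh x}{\lambda}\,,\quad \bar\Phi=-\ln\cosh x\,,\quad
\bar u=\frac{2\lambda}{\sinh2x}\,,\quad \bar H=2\lambda\tanh x\,,\quad \bar K=2\lambda\coth 2x\,.
\eeq
For $\lambda^2>0$ this is the 2D string black hole. We want to bound the effect of the omitted terms using information on $\cB$ alone.

Since the number of components grows with $D$, the choice of norms matters. We write $\|T\|^2$ for the sum of the squared moduli of all the coordinate components of $T$, and $|B|$ for the operator norm of a matrix $B$. Three traces will need separate attention,
\beq
V^l=h^{ij}\Gamma^l_{ij}\,,\qquad P_{ij}=(R_{ij}-\mu h_{ij})_0\,,\qquad J_i=(\nabla^jf_{ji})_0\,.
\eeq
Suppose that in some chart $h_0$ and $f_0$ extend holomorphically from real $y$ to the polydisc $|z^i|<2a$ in $\mathbb{C}^m$. Suppose also that on this polydisc, for some constants $b\geq1$ and $L\geq1/a$,
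\beq\label{hyp}
\begin{gathered}
|h_0^{\pm1}|\leq b\,,\qquad \|\p h_0\|\leq\frac ba\,,\qquad \|f_0\|\leq\frac{bL}a\,,\qquad |\mu|\leq\frac b{a^2}\,,\\
\|V_0\|\leq bL\,,\qquad \|P\|\leq\frac{bL}a\,,\qquad \|J\|\leq\frac{bL^2}a\,.
\end{gathered}
\eeq
This is what we mean by a horizon that varies over a length $a$. The second line allows the traces to be enhanced by a factor $La$, as sums over many directions can be. Finally, suppose that one of the following holds throughout the polydisc:
\beq
\text{(A)}\quad |\lambda-L|\leq L/10\,,\qquad\qquad \text{(B)}\quad |\lambda^2|\leq L^2\,.
\eeq
Case (A) is the one of main interest. Case (B) will serve to exclude other limits, and in it we restrict to $L\rho<x_*$ for some fixed $x_*\in[1,\pi/2)$.

Our basic estimate is the following. {\it There are constants $c,C>0$, which depend only on $b$ (and on $x_*$ in case {\rm (B)}) and not on $D$, such that for $|y^i|\leq a/2$ and $0\leq\rho\leq ca$, as far as the normal geodesics extend,
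\begin{gather}
\big|\ln (N/\bar N)\big|+|\Phi-\bar\Phi|+\|h-h_0\|+\frac1L\|A-A_0\|\leq C\,\frac\rho a\,,\label{main1}\\
\Big\|h-h_0-\frac{P}{\lambda^2}\ln\cosh x\Big\|
+\frac1L\Big\|A-A_0+\frac{J}{4\lambda^2}\lp2\coth^2\!x\,\ln\cosh x-1\rp\Big\|\leq C\,\frac{\rho^2}{a^2}\,.\label{main2}
\end{gather}
Moreover, at every $y$ where $\|V_0\|\leq b/a$,}
\beq\label{main3}
\big|\ln (N/\bar N)\big|+|\Phi-\bar\Phi|\leq C\,\frac{\rho^2}{a^2}\,.
\eeq
The $\ln\cosh x$ profile of $h$ was found formally, for metrics with a large sphere, in \cite{ESSTT,ST}.

To prove these bounds we set $a=1$. The symbol $\lesssim$ will mean an inequality up to a factor that depends only on $b$ and $x_*$, and $\asymp$ that it holds in both directions. We first identify the operations that cost no powers of $D$. Multiplying an index by a matrix $B$ costs at most $|B|$. Any contraction between two different tensors $S$, $T$ has norm at most $\|S\|\|T\|$, by the Cauchy--Schwarz inequality. Furthermore, if $T$ is holomorphic with $\|T\|\leq1$ on a polydisc of radius $r$, then at its center
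\beq\label{cauchy}
\|\p T\|\leq\frac1r\,,\qquad \|B^{ij}\p_i\p_jT\|\leq\frac{4K_G|B|}{r^2}\,,
\eeq
with $K_G$ a universal constant. Indeed, Cauchy's estimate gives $\|s^i\p_iT\|\leq1/r$ and $\|s^it^j\p_i\p_jT\|\leq4/r^2$ whenever all $|s^i|,|t^j|\leq1$. Averaging the square of the first bound over the signs $s^i=\pm1$ yields the first inequality in \eqref{cauchy}. For the second we use Grothendieck's inequality \cite{Pisier}: if a complex matrix satisfies $|M_{ij}s^it^j|\leq1$ for all such $s,t$, then $|\sum M_{ij}\langle e_i,\tilde e_j\rangle|\leq K_G$ for any vectors $e_i,\tilde e_j$ in the unit ball of a Hilbert space. The entries $B^{ij}/|B|$ are inner products of this kind, so it suffices to apply this to the component of $\p_i\p_jT$ along an arbitrary unit tensor.

Divergences, unlike Laplacians, do not obey such a bound. We remove them by promoting them to independent variables, whose evolution is fixed by the constraints. This device is borrowed from numerical relativity \cite{SN,BS}, where it serves a different purpose. Let $\Box=h^{ij}\p_i\p_j$, $\beta=A-A_0$ and $Y=h^{ij}\p_i\beta_j$. Then
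\begin{align}
R_{ij}&=-\tfrac12\Box h_{ij}+h_{l(i}\p_{j)}V^l+\tfrac12V^l\p_lh_{ij}
+h^{ln}h^{pq}\lp\p_ph_{li}\,\p_qh_{nj}-\Gamma_{ilp}\Gamma_{jnq}\rp,\label{ric}\\
\nabla^jf_{ji}&=h^{jl}\p_lf_{0\,ji}+\Box\beta_i-\p_iY+(\p_ih^{jl})\,\p_l\beta_j-V^jf_{ji}-h^{jl}\Gamma^p_{li}f_{jp}\,,\label{divf}\\
\nabla^2\psi&=\Box\psi-V^l\p_l\psi\,.\label{lap}
\end{align}
The first of these is the standard harmonic form of the Ricci tensor, see eq.~(4) of \cite{LSKOR}. From $h^{ij}(\Gamma^l_{ij})'=2\nabla_jk^{jl}-\nabla^lH$ and the constraints \eqref{constr} we get
\begin{align}
(V^l)'&=-2k^{ij}\Gamma^l_{ij}+h^{li}\left[\p_i(K+u)+2u\,\p_i\psi-2k_i{}^j\p_j\psi-N^2f_{ij}E^j\right],\label{Vp}\\
Y'&=-2k^{ij}\p_i\beta_j+V^iE_i-3E^i\p_i\psi\,.\label{Yp}
\end{align}

Our unknowns are $U=(k,E/L,\vt,v)$, where $\vt=K-\bar K$ and $v=u-\bar u$. They all vanish at $\rho=0$. Given any $U$ with this property and with $k$ symmetric, define
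\beq
h=h_0+2\int_0^\rho k\,,\qquad \beta=\int_0^\rho E\,,\qquad \psi=\ln\bar N+\int_0^\rho v\,,
\eeq
and obtain $V$ and then $Y$ by integrating \eqref{Vp} and \eqref{Yp} from $V_0$ and $0$. Eqs.~\eqref{e1}--\eqref{e4} take the form
\beq\label{lin}
\begin{aligned}
k'+\bar Kk&=F_1\,,\qquad& E'+(\bar K+2\bar u)E&=F_2\,,\\
\vt'+2\bar uv&=F_3\,,& v'+\bar Kv+\bar u\vt&=F_4\,.
\end{aligned}
\eeq
The sources $F_1,\dots,F_4$ are the right-hand sides of \eqref{e1}--\eqref{e4}, written using \eqref{ric}--\eqref{lap}, minus $\vt k$, $(\vt+2v)E$, $v^2$ and $\vt v$, respectively. For every $U$, the difference $F_3-F_4$ vanishes at $\rho=0$.

The last two equations are decoupled by $w=\bar K\vt-\bar uv$. Since $\bar K'=-\bar u^2$ and $\bar u'=-\bar K\bar u$, they imply $w'=\bar KF_3-\bar uF_4$ and $\vt'+2\bar K\vt=F_3+2w$. Also, $w=0$ at $\rho=0$ by \eqref{Hprime}. Introduce
\beq
G_jF=\frac1{I_j}\int_0^\rho I_jF\,,\qquad I_1=\bar N\cosh^2\!x\,,\quad I_2=\bar N^2I_1\,,\quad I_3=I_1^2\,.
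\eeq
Then the black hole is a fixed point of the map $U\mapsto\tilde U$ given by
\beq\label{map}
\begin{gathered}
\tilde k=G_1F_1\,,\qquad \tilde E=G_2F_2\,,\qquad \tilde\vt=G_3(F_3+2w)\,,\qquad \tilde v=G_1(F_4-\bar u\tilde\vt)\,,\\
w=\int_0^\rho\left[\bar HF_3+\bar u\,(F_3-F_4)\right].
\end{gathered}
\eeq

We study this map for complex $\rho$, with all integrals taken along rays from the origin. In case (A) let $\Sigma$ be the union of the disc $|\rho|<1/(2L)$ and the sector $|\arg\rho|<1/2$. In case (B) let it be the disc $|\rho|<x_*/L$. For $\rho\in\Sigma$ and $|z^i|<2$, either $x$ lies in a fixed disc of radius less than $\pi/2$, or $|\arg x|<0.61$. Hence
\beq
|\cosh x|\asymp e^{{\rm Re}\,x}\,,\qquad |\bar N|\asymp\frac{|\rho|}{1+L|\rho|}\,,\qquad {\rm Re}\,x\geq0.7L|\rho|-3\,.
\eeq
Using $\bar u=1/I_1$ and $\bar H=2\lambda^2\bar N$, it follows that
\begin{gather}
|\bar H|\lesssim L\,,\qquad |\bar u-1/\rho|\lesssim L\,,\qquad |\rho\,\bar u|\lesssim e^{-L|\rho|}\,,\label{bg1}\\
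\|G_jF(\rho)\|\lesssim\int_0^{|\rho|}ds\;e^{-L(|\rho|-s)}\,\big\|F(s\rho/|\rho|)\big\|\,.\label{green}
\end{gather}
Integrating the bounds on $\bar u$ gives $|\ln[\bar N(\rho,z)/\bar N(\rho,0)]|\lesssim\min(1,L|\rho|)$. So by \eqref{cauchy}, for $|z^i|<1$ and $|B|\lesssim1$,
\beq\label{bg2}
\|\p\ln\bar N\|+\|\p\p\ln\bar N\|+|B^{ij}\p_i\p_j\ln\bar N|\lesssim1\,,\qquad
\|\bar u\,\p\ln\bar N\|+\|\p(\bar K+\bar u)\|\lesssim L\,.
\eeq

To handle the loss of derivatives we use a weight, as in Nagumo's proof of the Cauchy--Kovalevskaya theorem \cite{Walter}. For a number $M\geq1$ to be chosen, let
\beq
\delta=\frac1{8bM^2}\,,\qquad d=1-\max_i|z^i|-\frac{|\rho|}\delta\,,\qquad \cD=\{(\rho,z):\rho\in\Sigma\,,\ d>0\}\,.
\eeq
Assume that $U$ is holomorphic on $\cD$, vanishes at $\rho=0$, and obeys
\beq\label{ball}
\|k\|\,,\ \|E\|/L\,,\ |\vt|\,,\ |v|\ \leq\ Md^{-1/2}\,.
\eeq
We will show that $\tilde U$ has the same properties. Until $M$ is fixed, the constants in $\lesssim$ do not depend on it. There are two rules. By \eqref{cauchy} on a polydisc of radius $d/2$, each $\p$ costs a factor $\lesssim d^{-1}$, and $B^{ij}\p_i\p_j$ a factor $\lesssim|B|d^{-2}$. Integration along a ray turns $d^{-1/2}$ into at most $2\delta$, and $d^{-p}$ with $p>1$ into at most $\delta\,d^{1-p}/(p-1)$.

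First, $\|h-h_0\|\leq4M\delta\leq1/(2b)$. Hence $|h^{\pm1}|\leq2b$ and $\|h^{-1}-h_0^{-1}\|\lesssim1$. Likewise $|N|\lesssim1/L$. If $S$ is any of $h-h_0$, $\beta/L$ or $\psi-\ln\bar N$, then differentiating under the integral and using $M\delta\leq1$,
\beq\label{S}
\|\p S\|\lesssim d^{-1/2}\,,\qquad \|\p\p S\|+\|\Box S\|\lesssim d^{-3/2}\,.
\eeq
Therefore $\p h$, $\Gamma$, $\p\psi$ and $f/L$ all have norm $\lesssim d^{-1/2}$.

Next consider \eqref{Vp}. The terms $\p(\bar K+\bar u)$ and $\bar u\,\p\ln\bar N$ are $\lesssim L$ by \eqref{bg2}. The terms $\p(\vt+v)$ and $\bar u\int_0^\rho\p v$ are $\lesssim Md^{-3/2}$, the latter because $|\rho\,\bar u|\lesssim1$. All the others are $\lesssim Md^{-1}$. Writing $W=Ld^{-1/2}+d^{-3/2}$, we obtain in turn from \eqref{Vp} and \eqref{Yp}
\beq\label{VY}
\begin{gathered}
\|V'\|\lesssim L+Md^{-3/2}\,,\qquad \|V\|\lesssim L+d^{-1/2}\,,\qquad \|\p V\|\lesssim W\,,\\
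|Y'|\lesssim MLW\,,\qquad \|\p Y\|\lesssim LW\,.
\end{gathered}
\eeq

The only traces left are those of the horizon data. Eqs.~\eqref{ric} and \eqref{divf} at $\rho=0$, together with \eqref{hyp}, give
\beq
\big\|\tfrac12h_0^{ij}\p_i\p_jh_0+\mu h_0\big\|\lesssim L\,,\qquad \big\|h_0^{jl}\p_lf_{0\,ji}\big\|\lesssim L^2\,.
\eeq
Replacing $h_0^{-1}$ by $h^{-1}$ and $\mu h_0$ by $\mu h$ changes these expressions by $\lesssim1$ and $\lesssim L$, respectively. With \eqref{S} and \eqref{VY} we conclude that $\|R_{ij}-\mu h_{ij}\|$, $\|\nabla^jf_{ji}\|/L$, $\|\nabla_i\p_j\psi\|$ and $|\nabla^2\psi|$ are all $\lesssim W$. Apart from $\mu$, each remaining term in $F_1$, $F_2/L$, $F_3$ and $F_4$ is a contraction of two factors of norm $\lesssim Md^{-1/2}$. Thus
\beq\label{F}
\|F_1\|+\frac{\|F_2\|}L+|F_4|\lesssim Z\equiv Ld^{-1/2}+M^2d^{-3/2}\,,\qquad |F_3|\lesssim M^2d^{-3/2}\,.
\eeq
The bound on $F_3$ has no factor of $L$ because \eqref{e3} contains no derivatives along the horizon.

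This gives $|\int_0^\rho\bar HF_3|\lesssim LM^2\delta\,d^{-1/2}\leq Z$. For the other term in $w$, fix $(\rho,z)\in\cD$ and let
\beq
r=\min\lp\frac1{2L}\,,\ \frac\delta2\,d(0,z)\rp.
\eeq
We have $|F_3-F_4|\lesssim Z(\rho,z)$ both along the ray to $\rho$ and on the disc of radius $r$. Since $F_3-F_4$ vanishes at the origin, the Schwarz lemma improves this by a factor $s/r$ at radius $s<r$, which cancels the pole of $\bar u$. The rest of the ray, if any, contributes $\lesssim Z\int_r^{|\rho|}e^{-Ls}ds/s$. This last integral is bounded, because either $Lr=1/2$ or $|\rho|<2r$. Hence $|w|\lesssim Z$.

Finally, let $\|F\|\lesssim Z$. In \eqref{green} we use the exponential on the first term of $Z$ and the rule for integration on the second, and find
\beq
\|G_jF\|\lesssim(1+M^2\delta)\,d^{-1/2}\,,\qquad\text{and also}\qquad \|G_jF\|\lesssim|\rho|Z\,.
\eeq
The second bound gives $|\bar u\tilde\vt|\lesssim Z$. The first then shows that all the components of $\tilde U$ are bounded by $C_1d^{-1/2}$, with $C_1$ independent of $M$. They are holomorphic and vanish at $\rho=0$. With the choice $M=\max(1,C_1)$, the map \eqref{map} preserves \eqref{ball}.

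Now iterate the map starting from $U=0$. If two arguments differ by ${\cal O}(\rho^j)$ with $j\geq1$, then so do their sources and their $w$, and their images differ by ${\cal O}(\rho^{j+1})$. Since the black hole is a fixed point, the $j$th iterate agrees with it through order $\rho^j$ at real $y$. By \eqref{ball} and Montel's theorem, a subsequence of iterates converges on $\cD$ to a holomorphic $U$. This limit has the Taylor series of the black hole. By analyticity it coincides with the black hole along the normal geodesics, and it is a fixed point of \eqref{map} on all of $\cD$. Take $c=\delta/4$. For $|z^i|\leq1/2$ and $|\rho|\leq c$ we have $d\geq1/4$, so $U$ is bounded. Integrating in $\rho$, with $H-\bar H=\vt-v$, proves \eqref{main1}.

The sharper bounds come from inserting this result in \eqref{map} once more. Now $M$ and $\delta$ are constants. In the same region, $h-h_0$, $\beta/L$, $(V-V_0)/L$, $Y/L^2$ and their $z$-derivatives are $\lesssim|\rho|$. Subtracting from the sources their values at $\rho=0$,
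\beq
\|F_1-P\|+\frac{\|F_2+J\|}L\lesssim1+L|\rho|\,,\qquad |F_3|\lesssim1\,,\qquad |F_4|\lesssim1+L|\rho|+\|V_0\|\,.
\eeq
By \eqref{green}, each $G_j$ maps a source of size $1+L|\rho|$ to a function of size $|\rho|$. Evaluating $G_1$ and $G_2$ on the constants $P$ and $J$ we find
\beq\label{kE}
k=\frac{P}{2\lambda}\tanh x+{\cal O}(\rho)\,,\qquad
E=-\frac J\lambda\lp\frac{\coth x}2-\frac{\cosh x\,\ln\cosh x}{\sinh^3\!x}\rp+{\cal O}(L\rho)\,,
\eeq
which integrate to \eqref{main2}. Where $\|V_0\|\leq b$, the argument used above for $w$ gives $|w|\lesssim1+L|\rho|$. Then $|\vt|\lesssim|\rho|$, so $|\bar u\vt|\lesssim1$ and $|v|\lesssim|\rho|$. This proves \eqref{main3}. Note that all these bounds hold also for complex $\rho\in\Sigma$ and complex $z$.

Let us restore $a$, and take any sequence of solutions in case (A) with $L=\lambda(0)$, $h_0(0)=1$, $b$ fixed and $La\to\infty$. By a shift $\tau\to\tau+\tau_0(y)$ we can set $y^iA_{0i}=0$, so that $\|A_0\|\leq bL\|y\|/a$. The relative variations of $h_0$ and $\lambda$ are also $\lesssim\|y\|/a$. For bounded $\hat\rho=L\rho$ and $\hat{\mathbf y}=Ly$, eq.~\eqref{main1} then gives
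\beq\label{limit}
L^2ds^2\ \to\ -\tanh^2\!\hat\rho\;d\tau^2+d\hat\rho^2+d\hat{\mathbf y}^2\,,\qquad \Phi\to-\ln\cosh\hat\rho\,,
\eeq
with errors ${\cal O}(1/La)$. This is the 2D black hole times flat directions. A shift of $\tau$ linear in $\hat{\mathbf y}$ gives the boosted form found in \cite{EGT}, in corotating coordinates.

We can now turn to the conjecture, whose two conditions must be made precise. Consider a sequence of black holes with $D\to\infty$ and a point $y=0$ on each horizon. We say that the horizon has {\it finite length scale} $\ell$ there if, in a chart with $h_0=1+{\cal O}(y^2)$, the data extend holomorphically to the Euclidean ball $\|z\|<\ell$ and satisfy
\beq\label{finite}
|h_0-1|\leq\frac12\,,\qquad |f_0|\leq\frac m{\ell^2}\,,\qquad |\mu|\leq\frac m{\ell^2}\,.
\eeq
The factors of $m$ allow for finite rotation velocities and a finite cosmological radius. We say that the sequence is {\it non-extremal} if, for some fixed $\epsilon>0$,
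\beq\label{nonext}
\kappa\geq\epsilon\,\frac m\ell\,,\qquad\text{with $\xi$ normalized so that}\qquad -\xi^2\leq1
\eeq
along the normal geodesic, out to some distance $\rho_D$ with $m\rho_D/\ell\to\infty$. In invariant terms, the local temperature $1/(2\pi N)$ stays at least of order $D/\ell$ across the near-horizon region. For $\Lambda=0$, the usual normalization has $-\xi^2\leq1$ whenever a maximal slice runs from $\cB$ to infinity and the lapse of $\xi$ tends to one on it. The reason is that this lapse vanishes on $\cB$ and its Laplacian is a non-negative multiple of itself, so by the maximum principle its square, which bounds $-\xi^2$, is at most one.

Set $\ell=1$. On the ball $\|z\|<1/2$, Cauchy's estimate along complex lines shows that $\p h_0$ is ${\cal O}(\|z\|)$, and that $\p\p h_0$ and $\p f_0/m$ are ${\cal O}(1)$, as multilinear forms on unit vectors. When $R_{ij}$, $V$ and $\nabla^jf_{ji}/m$ are evaluated on unit vectors at $\rho=0$, each term is at most a single trace of a product of bounded matrices, and hence ${\cal O}(m)$. So on this ball
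\beq
|P|\lesssim m\,,\qquad |\lambda^2|\lesssim m^2\,,\qquad \|J\|\lesssim m^2\,,\qquad \|V_0\|\lesssim m\|z\|\,.
\eeq
For a tensor with $j$ indices, $\|T\|$ is at most $m^{(j-1)/2}$ times its bound as a multilinear form. Choose $a=m^{-3/4}$, so that $\|z\|\leq2m^{-1/4}$ on the polydisc. There we have
\beq
\|\p h_0\|+\|V_0\|\lesssim m^{3/4}=\frac1a\,,\qquad \|P\|+\|f_0\|\lesssim m^{3/2}=\frac1{a^2}\,.
\eeq
For large $m$, then, \eqref{hyp} holds with a numerical constant $b$ for every $L\geq1/a$, and $\|V_0\|\leq b/a$ everywhere. In addition, $\lambda^2$ varies by only ${\cal O}(m^{7/4})$ over the polydisc.

Since $\lambda^2(0)/m^2$ is bounded, every subsequence has a further subsequence along which it tends to some real $\sigma$. If $\sigma>0$ we are in case (A) with $L=\lambda(0)$. If $\sigma\leq0$ we are in case (B) with $L^2=(|\sigma|+\eta)m^2$, for any $\eta>0$. Either way $La\to\infty$, and \eqref{main1} gives
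\beq\label{three}
mN\big|_{\rho=s/m}\ \to\
\begin{cases}
\tanh(\sqrt\sigma\,s)/\sqrt\sigma\,, & \sigma>0\,,\\
s\,, & \sigma=0\,,\\
\tan(\sqrt{|\sigma|}\,s)/\sqrt{|\sigma|}\,,\quad & \sigma<0\,,\quad \sqrt{|\sigma|}\,s<\pi/2\,.
\end{cases}
\eeq
These are all the possible limits for a horizon of finite length scale. The last two are unbounded functions of $s$, whereas \eqref{nonext} says that $mN\leq m/\kappa\leq1/\epsilon$. So only the first survives, and letting $s\to\infty$ we find $\sqrt\sigma\geq\limsup\kappa/m$.

We have thus proved the conjecture: {\it every non-extremal sequence of black holes with finite horizon length scale has the near-horizon limit \eqref{limit}, and it satisfies}
\beq\label{bound}
\liminf_{D\to\infty}\frac{R_\cB-2\Lambda}{4\kappa^2}\geq1\,.
\eeq
The point $y=0$ may be chosen freely for each $D$. Hence both statements hold uniformly over any part of the horizon where \eqref{finite} and \eqref{nonext} do.

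For bounded $\hat\rho$, eq.~\eqref{main3} says that $\nu=\ln(N/\bar N)$ is ${\cal O}(m^{-1/2})$ on the polydisc $|z^i|\leq a/2$. One further pass through \eqref{map} improves this at $z=0$. By \eqref{cauchy} we have $\|\p\nu\|\lesssim m^{1/4}$ and $|\Box\nu|\lesssim m$. Condition (A) now holds on a Euclidean ball of radius independent of $m$, so $\|\p\ln\bar N\|\lesssim1$ and $|\Box\ln\bar N|\lesssim m$. By \eqref{main1}, \eqref{kE} and the bounds following it, $k$, $E/L$, $f/L$, $\vt$ and $v$ have norm $\lesssim m^{1/2}$, while $\|V\|\lesssim m^{3/4}$. Every term in $F_3$ and $F_4$ is therefore ${\cal O}(m)$. This gives $w={\cal O}(m)$ and $\vt,v={\cal O}(m\rho)$, and so
\beq\label{rate}
N=\frac{\tanh\hat\rho}{\lambda}\lp1+{\cal O}(D^{-1})\rp\,,\qquad \Phi=-\ln\cosh\hat\rho+{\cal O}(D^{-1})\,.
\eeq
The constants in this paragraph depend on $\epsilon$ and on the range of $\hat\rho$. The rate is optimal. The Schwarzschild--Tangherlini solution obeys exactly
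\beq\label{schw}
-\Phi'=\lambda^2N\,e^{2\Phi/m}\,,
\eeq
and this differs at order $1/D$ from the relation $-\bar\Phi'=\lambda^2\bar N$.

Let us see what the conditions mean in some examples. Take a Myers--Perry black hole \cite{MP} in odd $D$, with horizon at Boyer--Lindquist radius $1$, arbitrary rotation parameters $\alpha_I$, and angular velocities $\Omega_I=\alpha_I/(1+\alpha_I^2)$. Its bifurcation surface is the sphere $\sum_I|\zeta_I|^2=1$. With $\omega_I={\rm Im}\,(\bar\zeta_Id\zeta_I)$, $\omega=\sum_I\alpha_I\omega_I$ and $\gamma^{-2}=\sum_I|\zeta_I|^2/(1+\alpha_I^2)$, the data are
\beq
\begin{gathered}
h_0=\sum_I(1+\alpha_I^2)|d\zeta_I|^2+\gamma^2\omega^2\,,\qquad \kappa=\sum_I\frac1{1+\alpha_I^2}-1\,,\\
A_0=-\gamma^2\Big(\kappa\,\omega+\sum_I\Omega_I\omega_I+\gamma^2\omega\sum_I\Omega_I^2|\zeta_I|^2\Big)\,.
\end{gathered}
\eeq
If the $\alpha_I$ are uniformly bounded, then $\kappa\asymp D$ and $\gamma$ is bounded. In Cartesian coordinates, $h_0$ and $A_0/\kappa$ are built from linear and quadratic forms of bounded operator norm. After a linear and a quadratic change of coordinates, \eqref{finite} holds at every point with $\ell$ independent of $D$. So all such distributions of spin are covered at once.

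The growth of $\kappa$ in \eqref{nonext} cannot be replaced by $\kappa\neq0$. The massless hyperbolic black hole in AdS of unit radius has finite length scale and $\kappa=1$. It has $N=\sinh\rho$ and $4\lambda^2=2m$, so it realizes the Rindler limit $\sigma=0$ in \eqref{three}.

The condition of finite length scale, in contrast, can be relaxed a great deal. Consider a vacuum solution whose horizon has $f_0=0$ and, locally,
\beq
h_0=dy^2+e^{2\ell_*\varphi(y/\ell_*)}\,d\Omega_{m-1}^2\,,\qquad \frac1m\ll\ell_*\leq\frac1{\sqrt m}\,,
\eeq
where $\varphi$ is a fixed analytic function with $\varphi(0)=0$ and derivative $|\dot\varphi(0)|<1$. The slope of this horizon changes by order one over the length $\ell_*$. Use stereographic coordinates on the sphere, and let $a$ be a small fixed multiple of $\ell_*$. The warped product formulas give
\beq
\|\p h_0\|\lesssim\sqrt m\,,\quad \|V_0\|\lesssim m\,,\quad \|P\|\lesssim\frac m{\ell_*}+m^{3/2}\,,\quad
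4\lambda^2=m^2\lp1-\dot\varphi^2+o(1)\rp .
\eeq
Thus \eqref{hyp} and (A) hold with $L=\lambda(0)\asymp m$, and \eqref{limit} follows with errors ${\cal O}(1/m\ell_*)$. Universality persists down to any length much larger than $1/\lambda\sim r_0/D$. It does not extend to $a\sim1/\lambda$. The product of the four-dimensional Schwarzschild solution with flat space satisfies \eqref{hyp} and (A) in every dimension, with fixed $b$ and fixed $La$. It obeys \eqref{schw} with $m$ replaced by $2$, so it never approaches the 2D black hole.

\paragraph{III.} The 2D black hole requires neither a large sphere nor a large symmetry group. It appears wherever $R_\cB-2\Lambda$ is large compared with the scale on which the horizon varies, in the sense of \eqref{hyp}. A large number of dimensions makes this possible because the scalar curvature is a sum of order $D^2$ sectional curvatures. The effective string length of \cite{EGT} then becomes a local and intrinsic property of the horizon, $\alpha'\sim1/(R_\cB-2\Lambda)$.

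Since the estimates hold out to $\rho\sim a\gg1/\lambda$, they reach into the overlap region where the effective membrane is placed. In case (A), eq.~\eqref{main1} and the bound $|\vt|\lesssim1/a$ give
\beq
\sqrt{-\xi^2}\;K=2\kappa\lp1-\frac1{2\cosh^2\!\lambda\rho}+{\cal O}(\rho/a)\rp .
\eeq
For $1/\lambda\ll\rho\ll a$ this is the soap-film equation of \cite{ESSTT,ST,MT}, now with an error bound and for a surface in the exact spacetime. We have not shown that the geometry outside this surface is close to a prescribed background, which is a global question.

The inequality \eqref{bound} is saturated by the Schwarzschild--Tangherlini solution. It may be compared with the theorem of Galloway and Schoen \cite{GS}, by which, outside a borderline case, a horizon admits some metric of positive scalar curvature. At large $D$, and under our conditions, the actual metric of a vacuum horizon has positive scalar curvature at every point, with a lower bound set by the temperature.

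Several cases remain outside our argument. It uses analyticity in an essential way, because it integrates an elliptic system outwards from the horizon. It does not treat extremal or time-dependent black holes. Nor does it describe the necks of topology-changing horizons, where the large $D$ limit is a Ricci flow \cite{ES}. For charged non-extremal black holes we expect that the same method applies, with \eqref{cigar} replaced by the charged geometries of \cite{EGT}. The main step would be to find the analogue of the variable $w$ that decouples the scalar equations.

\end{document}
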